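\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{thm}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\R{{\bf R}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\e{{\rm e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the infinite divisibility of excursion lengths\\ for linear diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salminen, Vallois and Yor showed that the age, the remaining lifetime and the
length of the excursion of a recurrent linear diffusion straddling an independent
exponential time are infinitely divisible. Their proof depends on Krein's
representation and on Kristiansen's solution of Steutel's conjecture. We give a
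short proof which assumes neither. Its main step is a matrix identity obtained by
factoring a difference of two squares. The argument treats all nonnegative linear
combinations of the age and the remaining lifetime at once, and it reproves
Kristiansen's theorem on the way.
\end{abstract}

\section{Introduction and preliminaries}
\label{sec1}

{\bf 1.1}\hskip2mm Let $X$ be a regular recurrent diffusion on $\R_+$,
instantaneously reflected at 0, whose speed measure $m$ has no atoms. This is the
setting of Salminen, Vallois and Yor \cite{svy}. We write $\P_0$ and $\E_0$ for
probability and expectation when $X_0=0$. Given an exponential time $T$ of rate
$\alpha>0$, independent of $X$, put
$$
G_T:=\sup\{s\leq T: X_s=0\},\qquad D_T:=\inf\{s\geq T: X_s=0\},
$$
and $\Delta_T:=D_T-G_T$. The theorem in Section 4.3 of \cite{svy} says that
{\sl the laws of $T-G_T$, $D_T-T$ and $\Delta_T$ under $\P_0$ are infinitely
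divisible}.

Our purpose is to derive this from textbook facts. Section 2 deals with a class of
rational functions and contains the new step. In Section 3 the Laplace transforms
of the three variables are approximated by such functions, which proves the
theorem. Section 4 is a brief example.

The background is as follows.
\begin{itemize}
\item The Bessel case is due to Bertoin, Fujita, Roynette and Yor \cite{bfry}; see
also Winkel \cite{winkel}. For a general diffusion, the proof in \cite{svy} quotes
three results. Krein's representation (see Knight \cite{knight}) shows that the
laws of $T-G_T$ and $D_T-T$ are mixtures of exponential laws, and that the law of
$\Delta_T$ is a mixture of Gamma(2) laws. The theorem of Goldie \cite{goldie} and
Steutel \cite{steutel67} then settles the first two, and the theorem of Kristiansen
\cite{kristiansen} settles the third.

\item The difficulty lies in the last citation. Steutel \cite{steutel70}
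conjectured in 1970 that Gamma(2) mixtures are infinitely divisible, and in 1980 he
reduced this to a conjecture on the complex zeros of certain rational functions.
Kristiansen's eleven-page paper of 1994 proves the latter. We follow here the
account of Berg, Koumandos and Pedersen \cite[Section 2]{bkp}. Both there and in
Pedersen's recent lectures \cite{pedersen} the theorem is described as deep, and we
know of no later proof. Below, the information needed about the zeros is
Proposition \ref{zeros}, which takes a dozen lines of linear algebra.
\end{itemize}

\noindent
{\bf 1.2}\hskip2mm We list the standard facts to be used. For (i) and (ii) see
It\^o and McKean \cite{im} or Borodin and Salminen \cite[Chapter II]{bs}.
\begin{description}
\item{(i)} With respect to $m$, the diffusion has a continuous symmetric transition
density $p(t;x,y)$. For $\lambda>0$ the Green kernel at the origin is finite and
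positive, and there is a measure $\sigma$ on $[0,\infty)$ such that
\begin{equation}
\label{green}
R_\lambda(0,0):=\int_0^\infty \e^{-\lambda t}\,p(t;0,0)\,dt
=\int_{[0,\infty)}\frac{\sigma(dx)}{\lambda+x}.
\end{equation}
Only symmetry is behind (\ref{green}). Indeed, the transition semigroup $(P_t)$ is
self-adjoint and contractive on $L^2(m)$, and
$p(t+2s;0,0)=\langle P_t\,p_s,p_s\rangle$ with $p_s:=p(s;0,\cdot)\in L^2(m)$, $s>0$.
By the spectral theorem $p(\cdot\,;0,0)$ is completely monotone, and Bernstein's
theorem provides $\sigma$.

\item{(ii)} The inverse local time $\{\tau_\ell:\ell\geq 0\}$ at 0 is a
subordinator without drift or killing. Its Laplace exponent $\Phi$ and L\'evy
measure $\nu$ satisfy
\begin{equation}
\label{phi}
\Phi(\lambda)=\int_0^\infty(1-\e^{-\lambda v})\,\nu(dv)=\frac1{R_\lambda(0,0)}.
\end{equation}
The excursion intervals of $X$ are the nonempty intervals
$(\tau_{\ell-},\tau_\ell)$, and they cover $\R_+$ up to a Lebesgue null set. For
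measurable $h\geq 0$ with $h(0)=0$, the compensation formula (Revuz and Yor
\cite[Chapter XII]{ry}) gives
\begin{equation}
\label{comp}
\E_0\Big(\sum_{\ell>0}\e^{-\alpha\tau_{\ell-}}\,h(\tau_\ell-\tau_{\ell-})\Big)
=\frac1{\Phi(\alpha)}\int_0^\infty h(v)\,\nu(dv).
\end{equation}

\item{(iii)} Let $\cL$ be the class of functions $f:(0,\infty)\to[0,\infty)$ such
that, for every $r>0$, the power $f^r$ is the Laplace transform of a nonnegative
measure on $[0,\infty)$. By the continuity theorem (Feller
\cite[XIII.1, Theorem 2a]{feller}), a finite pointwise limit of a sequence in $\cL$
is again in $\cL$. A probability law whose Laplace transform lies in $\cL$ is
infinitely divisible, as one sees by taking $r=1/2,1/3,\dots$
\end{description}

\section{A class of rational functions}
\label{sec2}

Let $\cF$ consist of the functions
\begin{equation}
\label{f}
f(\lambda)=c_0+\sum_{k=1}^n\frac{c_k}{(\lambda+a_k)^2},
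\end{equation}
where $n\geq 0$, the numbers $c_0,\dots,c_n$ are positive, and $a_1,\dots,a_n$ are
positive and distinct. This class is stable under sums, positive multiples and the
substitutions $\lambda\mapsto b\lambda+d$ with $b,d\geq 0$. We shall show that
$\cF\subset\cL$.

\subsection{Location of the zeros}

The function (\ref{f}) has no real zeros. Its $2n$ zeros therefore come in
conjugate pairs, and
\begin{equation}
\label{prod}
f(\lambda)=c_0\prod_{j=1}^n\frac{(\lambda+z_j)(\lambda+\bar z_j)}{(\lambda+a_j)^2},
\qquad \im z_j>0.
\end{equation}

\begin{proposition}
\label{zeros}
Suppose that $n\geq 1$ and that $z_1,\dots,z_n$ are distinct. Then there is a
unitary matrix $U$ such that
\begin{equation}
\label{avg}
\re z_j=\sum_{k=1}^n|U_{kj}|^2\,a_k,\qquad j=1,\dots,n.
\end{equation}
\end{proposition}

\begin{proof}
Define the $n\times n$ matrices $A$, $Z$ and $V$ by
$$
A:=\diag(a_1,\dots,a_n),\quad Z:=\diag(z_1,\dots,z_n),\quad
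V_{kj}:=\frac{\sqrt{c_k}}{(a_k-z_j)^2}.
$$
Since $(a_k-\bar z_i)^2-(a_k-z_j)^2=(z_j-\bar z_i)(2a_k-\bar z_i-z_j)$, we have for
all $i,j$
$$
0=f(-z_j)-f(-\bar z_i)
=(z_j-\bar z_i)\sum_{k=1}^n(2a_k-\bar z_i-z_j)\,\overline{V_{ki}}\,V_{kj}.
$$
The factor $z_j-\bar z_i$ has positive imaginary part, so the sum vanishes. In
matrix form,
\begin{equation}
\label{key}
2\,V^*AV=Z^*V^*V+V^*VZ.
\end{equation}

If $Vx=0$, then (\ref{key}) gives $V^*VZx=0$, and so $VZx=0$. Thus $\ker V$ is
invariant under $Z$. If it were nonzero, it would contain an eigenvector of $Z$,
hence a coordinate vector, because the $z_j$ are distinct. But no column of $V$ is
zero. Therefore $V$ is invertible.

By the Gram--Schmidt procedure, $V=UB$ with $U$ unitary and $B$ upper triangular
and invertible. Multiplying (\ref{key}) by $(B^*)^{-1}$ on the left and by $B^{-1}$
on the right, we get
$$
2\,U^*AU=(BZB^{-1})^*+BZB^{-1}.
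$$
The matrix $BZB^{-1}$ is upper triangular with diagonal $z_1,\dots,z_n$. Comparing
diagonal entries yields (\ref{avg}).
\end{proof}

\subsection{Positivity of the L\'evy density}

\begin{proposition}
\label{FL}
Every $f\in\cF$ belongs to $\cL$.
\end{proposition}

\begin{proof}
This is clear for constants, so let $n\geq 1$. A multiple zero of $f+\varepsilon$
must be one of the finitely many zeros of $f'$. Hence $f+\varepsilon$ has simple
zeros for all small $\varepsilon>0$, and by (iii) it suffices to treat the case
where the $z_j$ are distinct.

The rows and the columns of the matrix $(|U_{kj}|^2)$ in (\ref{avg}) sum to 1.
Consequently $\re z_j>0$, and for $t>0$ the convexity of the exponential gives
$$
\sum_j\re\e^{-tz_j}\leq\sum_j\e^{-t\re z_j}
\leq\sum_{j,k}|U_{kj}|^2\,\e^{-ta_k}=\sum_k\e^{-ta_k}.
$$
In other words, the finite measure
\begin{equation}
\label{rho}
\rho(dt):=2\sum_{j=1}^n\left(\e^{-ta_j}-\re\e^{-tz_j}\right)\frac{dt}t,\qquad t>0,
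\end{equation}
is nonnegative. Apply to each factor of (\ref{prod}) Frullani's integral
$$
\log\frac{|\lambda+z|}{\lambda+a}
=\int_0^\infty\e^{-\lambda t}\left(\e^{-ta}-\re\e^{-tz}\right)\frac{dt}t,
\qquad \lambda,\ a,\ \re z>0.
$$
The result is $f(\lambda)=c_0\exp\int_0^\infty\e^{-\lambda t}\rho(dt)$. So $f^r$ is
the Laplace transform of the nonnegative measure
$c_0^r\sum_{i\geq 0}r^i\rho^{*i}/i!$.
\end{proof}

\begin{remark}
{\bf 1.} A mixture of Gamma(2) laws has Laplace transform
$\int a^2(\lambda+a)^{-2}\,\pi(da)$, with $\pi$ a probability on $(0,\infty)$.
Discretizing $\pi$ and adding a small constant, we see that this is a limit of
functions in $\cF$. Thus Proposition \ref{FL} gives Kristiansen's theorem. It is
the proof of the proposition, and not its statement, that we offer as new.

\noindent
{\bf 2.} Reading off a L\'evy density from zeros and poles is Steutel's method
\cite{steutel67,steutel70}. The last paragraph of the proof of Proposition
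\ref{zeros} is the usual argument for Ky Fan's theorem \cite{fan}, which compares
the real parts of the eigenvalues of a matrix with the eigenvalues of its Hermitian
part. For rational functions with simple poles, zeros have been compared with poles
by matrix methods in Pereira \cite{pereira}, Malamud \cite{malamud} and Borcea
\cite{borcea}. Our choice of $V$ was suggested by the classical factorization of
nonnegative matrix polynomials \cite{glr}: the $j$th column of $V$ is a null vector
of $(\lambda+A)^2+ww^*/c_0$ at $\lambda=-z_j$, where $w_k:=\sqrt{c_k}$.
\end{remark}

\section{The excursion straddling an exponential time}
\label{sec3}

\subsection{Two facts about $\Phi'$}

Both facts in this subsection are known, and we include their short proofs. The
first is the Laplace transform version of the joint law found in
\cite[Section 4.2]{svy}; see also \cite{winkel}.

\begin{proposition}
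\label{LT}
For $\beta,\gamma\geq 0$,
$$
\E_0\left(\e^{-\beta(T-G_T)-\gamma(D_T-T)}\right)
=\frac\alpha{\Phi(\alpha)}\int_0^1\Phi'\big(s(\alpha+\beta)+(1-s)\gamma\big)\,ds.
$$
\end{proposition}

\begin{proof}
Integrate over the value of $T$, one excursion interval at a time. The interval
$(g,g+v)$ contributes $\e^{-\alpha g}h(v)$, where
$$
h(v):=\alpha\int_0^v\e^{-(\alpha+\beta)u-\gamma(v-u)}\,du
=\alpha\int_0^1v\,\e^{-v(s(\alpha+\beta)+(1-s)\gamma)}\,ds.
$$
Now use (\ref{comp}) and $\Phi'(\lambda)=\int_0^\infty v\,\e^{-\lambda v}\,\nu(dv)$.
\end{proof}

The second fact is an elementary substitute for Krein's representation. It rests on
the familiar interlacing of zeros and poles.

\begin{proposition}
\label{approx}
There are $f_N\in\cF$ such that $f_N\to\Phi'$ pointwise on $(0,\infty)$.
\end{proposition}

\begin{proof}
In the last integral of (\ref{green}), restrict $x$ to $[0,N]$ and round it up to a
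multiple of $1/N$. Call the result $g_N(\lambda)$. By dominated convergence and
(\ref{phi}), $g_N\to1/\Phi$ on $(0,\infty)$. For each large $N$ we can write
$$
g_N(\lambda)=\sum_{k=0}^n\frac{\sigma_k}{\lambda+x_k},\qquad
\sigma_k>0,\quad 0\leq x_0<\dots<x_n.
$$
Between consecutive poles, $g_N$ runs from $+\infty$ to $-\infty$ with negative
derivative. It therefore has simple zeros $-a_1,\dots,-a_n$ with
$x_{k-1}<a_k<x_k$. There are no others, since its numerator has degree $n$. By
partial fractions, for some constant $d$,
$$
\frac1{g_N(\lambda)}=c_0\lambda+d-\sum_{k=1}^n\frac{c_k}{\lambda+a_k},
$$
where $c_0=1/(\sigma_0+\dots+\sigma_n)>0$ and $c_k=-1/g_N'(-a_k)>0$ for $k\geq1$.
Hence $f_N:=(1/g_N)'\in\cF$. The functions $1/g_N$ are concave on $(0,\infty)$ and
converge to the differentiable function $\Phi$, so their derivatives converge to
$\Phi'$.
\end{proof}

\subsection{Infinite divisibility}

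\begin{thm}
\label{main}
For all $\xi,\eta\geq 0$, the law of $\xi(T-G_T)+\eta(D_T-T)$ under $\P_0$ is
infinitely divisible. In particular, this holds for $T-G_T$, $D_T-T$ and
$\Delta_T$.
\end{thm}

\begin{proof}
Put $b(s):=s\xi+(1-s)\eta$. By Proposition \ref{LT}, the Laplace transform of this
law at $\lambda>0$ is $\alpha/\Phi(\alpha)$ times
$$
\int_0^1\Phi'\big(b(s)\lambda+s\alpha\big)\,ds
=\lim_{M\to\infty}\,\lim_{N\to\infty}\,
\frac1M\sum_{i=1}^Mf_N\big(b(i/M)\lambda+i\alpha/M\big).
$$
Here the inner limit is given by Proposition \ref{approx}. The resulting Riemann
sums converge because the integrand is nonnegative, monotone and integrable on
$(0,1]$. Each average on the right is, as a function of $\lambda$, in $\cF$, and
hence in $\cL$ by Proposition \ref{FL}. By (iii), applied to the two limits in
turn, the Laplace transform is in $\cL$ and the law is infinitely divisible. The
three special cases are $(\xi,\eta)=(1,0)$, $(0,1)$ and $(1,1)$.
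\end{proof}

\begin{remark}
Propositions \ref{FL} and \ref{approx} also give $\Phi'\in\cL$. So, if
$\Phi'(0+)<\infty$, the law $v\,\nu(dv)/\Phi'(0+)$ is infinitely divisible. This
recovers the corresponding statement of \cite{svy} on the excursion of a stationary
diffusion straddling a fixed time.
\end{remark}

\section{Example: the Ornstein--Uhlenbeck process}
\label{sec4}

We end with a case in which the L\'evy measure of $\Delta_T$ can be written down.
Let $X$ be the reflected Ornstein--Uhlenbeck process with generator
$\frac12u''-xu'$. According to \cite[Sections 4.2 and 5.3]{svy}, the density of
$\Delta_T$ is proportional to
$$
(1-\e^{-\alpha t})\,\e^{-t}\,(1-\e^{-2t})^{-3/2}.
$$
For $\alpha=2$ this means that $\exp(-2\Delta_T)$ has the arcsine law. The
classical formula for the logarithm of a beta variable then gives
$$
\E_0\left(\e^{-\lambda\Delta_T}\right)
=\frac{\Gamma((\lambda+1)/2)}{\sqrt\pi\,\Gamma((\lambda+2)/2)}
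=\exp\left(-\int_0^\infty\frac{1-\e^{-\lambda t}}{t\,(\e^t+1)}\,dt\right).
$$
The poles of this transform are $-1,-3,\dots$ and its zeros are $-2,-4,\dots$ Its
L\'evy density $t^{-1}(\e^{-t}-\e^{-2t}+\e^{-3t}-\cdots)$ is thus, as in
(\ref{rho}), a sum over the poles minus a sum over the zeros.

\begin{thebibliography}{99}

\bibitem{bkp} C. Berg, S. Koumandos and H.L. Pedersen. Nielsen's beta function and
some infinitely divisible distributions. {\em Math. Nachr.}, 294:426--449, 2021.
arXiv:1905.04131.

\bibitem{bfry} J. Bertoin, T. Fujita, B. Roynette and M. Yor. On a particular class
of self-decomposable random variables: the durations of Bessel excursions
straddling independent exponential times. {\em Probab. Math. Statist.},
26:315--366, 2006.

\bibitem{borcea} J. Borcea. Equilibrium points of logarithmic potentials induced by
positive charge distributions. I. Generalized de Bruijn--Springer relations.
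arXiv:math/0601519, 2006.

\bibitem{bs} A.N. Borodin and P. Salminen. {\em Handbook of Brownian Motion --
Facts and Formulae}, 2nd edition. Birkh\"auser, Basel, 2002.

\bibitem{fan} K. Fan. On a theorem of Weyl concerning eigenvalues of linear
transformations II. {\em Proc. Nat. Acad. Sci. U.S.A.}, 36:31--35, 1950.

\bibitem{feller} W. Feller. {\em An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd edition. Wiley, New York, 1971.

\bibitem{glr} I. Gohberg, P. Lancaster and L. Rodman. {\em Matrix Polynomials}.
Academic Press, New York, 1982.

\bibitem{goldie} C. Goldie. A class of infinitely divisible random variables.
{\em Proc. Cambridge Philos. Soc.}, 63:1141--1143, 1967.

\bibitem{im} K. It\^o and H.P. McKean. {\em Diffusion Processes and Their Sample
Paths}. Springer, Berlin, 1974.

\bibitem{knight} F.B. Knight. Characterization of the L\'evy measures of inverse
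local times of gap diffusion. In {\em Seminar on Stochastic Processes, 1981}.
Birkh\"auser, Boston, 1981.

\bibitem{kristiansen} G.K. Kristiansen. A proof of Steutel's conjecture.
{\em Ann. Probab.}, 22:442--452, 1994.

\bibitem{malamud} S.M. Malamud. Inverse spectral problem for normal matrices and
the Gauss--Lucas theorem. {\em Trans. Amer. Math. Soc.}, 357:4043--4064, 2005.

\bibitem{pedersen} H.L. Pedersen. Special functions from a complex viewpoint.
Lecture notes, arXiv:2502.04962, 2025.

\bibitem{pereira} R. Pereira. Differentiators and the geometry of polynomials.
{\em J. Math. Anal. Appl.}, 285:336--348, 2003.

\bibitem{ry} D. Revuz and M. Yor. {\em Continuous Martingales and Brownian Motion},
3rd edition. Springer, Berlin, 1999.

\bibitem{svy} P. Salminen, P. Vallois and M. Yor. On the excursion theory for
linear diffusions. {\em Japan. J. Math.}, 2:97--127, 2007. arXiv:math/0612687.

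\bibitem{steutel67} F.W. Steutel. Note on the infinite divisibility of exponential
mixtures. {\em Ann. Math. Statist.}, 38:1303--1305, 1967.

\bibitem{steutel70} F.W. Steutel. {\em Preservation of Infinite Divisibility under
Mixing and Related Topics}. Mathematical Centre Tracts 33, Amsterdam, 1970.

\bibitem{winkel} M. Winkel. Electronic foreign-exchange markets and passage events
of independent subordinators. {\em J. Appl. Probab.}, 42:138--152, 2005.

\end{thebibliography}

\end{document}
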